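# Spinning Sum Rules Without Poles at Infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spinning sum rules relate the sign of a dimension-six Wilson coefficient to the spin of the UV states behind it, provided that two poles at infinity vanish. That condition fails for a $Z'$ and excludes four-fermion box diagrams. We derive sum rules in which no pole at infinity appears, assuming instead Mandelstam analyticity and softness at fixed angle. They express the coefficients through the physical partial waves of all three channels and cover 2990 of the 3045 dimension-six SMEFT operators. For scalar and fermion scattering, we verify the assumptions for all renormalizable tree and one-loop diagrams with massive internal lines. A coefficient differs from its low-spin value by at most $C\sqrt{hB\log(e+B/h)}$, where $h$ measures the higher partial waves and $B$ their continuation to unphysical angles. Amplitudes with positive partial waves show that the exponent $1/2$ is optimal and that spin dominance alone does not fix the sign.

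## 1 Introduction

If new physics lies beyond direct reach, it may first appear in one of the 3045 dimension-six operators of the Standard Model Effective Field Theory (SMEFT) [1,2]. One would then want to infer properties of the ultraviolet (UV) theory from the measured coefficient. At dimension eight, analyticity and unitarity fix signs outright [3]. At dimension six, the dispersive integrals have mixed sign and come with a contribution from the arc at infinity, so one obtains sum rules rather than bounds [4–8].

Remmen and Rodd showed that these sum rules are sensitive to spin [9,10]; see also [11]. Let $c^e$ be the coefficient of a right-handed four-electron operator, and let $\rho_j^k$ be the integrated spin-$j$ absorptive part in channel $k$. If two boundary terms $C_\infty^{(s)}$ and $C_\infty^{(t)}$ vanish, then

$$c^e=2\rho^u_0-6\rho^s_1 . \tag{1}$$

Scalars thus give a positive coefficient and vectors a negative one. Reference [10] found analogous relations for four Higgs fields, and explained why its method gives none for the other operators.

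The hypothesis of Eq. (1) is restrictive. It fails under $t$-channel exchange, and it forces all higher partial waves to vanish. Later work has not removed it. Bresciani, Paradisi and Sainaghi [12] list a tree-level origin and vanishing boundary terms among their assumptions. Guedes, McCullough and Olgoso [13] determine signs at one loop from the forward relation. When heavy vectors are present, they compute the boundary term from the UV theory where this is possible.

In this work we eliminate the boundary terms. Equation (1) is replaced by

$$c^e=2\rho^u_0-6\rho^s_1-6\rho^t_1+\lim_{L\to\infty}\sum_{\text{higher waves}}w_j^k(L)\,\rho_j^k , \tag{2}$$

with explicit weights. The same formula applies to every four-point dimension-six amplitude, elastic or not. We bound the last term and show that the exponent in the bound is optimal. The price is a stronger analyticity assumption than that of Ref. [10], which we verify through one loop.

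Several ingredients are borrowed. Dispersing in a dilation of all invariants is the method of Refs. [14,15], and our Eq. (7) is an on-shell form of the matching formula of De Angelis and Durieux [15]. Treating the three channels together follows crossing-symmetric dispersion relations [16,17], whose subtractions are set by Regge growth. Recovering an analytic function from part of its boundary with an exponentially growing kernel is Carleman's idea [18]. To our knowledge, the reduction to physical partial waves, the bound, and its optimality are new.

We derive the dispersion relations in Sec. 2, list the amplitudes in Sec. 3, and give the SMEFT sum rules in Sec. 4. Section 5 studies UV completions and proves optimality. We discuss the oblique parameters in Sec. 6 and conclude in Sec. 7.

## 2 Dispersion Relations at Complex Angle

### 2.1 Assumptions

All momenta are incoming, with $s=-(p_1+p_2)^2$, $t=-(p_1+p_4)^2$ and $u=-(p_1+p_3)^2$. We also write $(s_0,s_1,s_2)=(s,t,u)$, with indices modulo 3. As in Ref. [10], running is neglected, and light-particle singularities are dropped or regulated by a small mass. The symbol $C$ denotes constants that may change from line to line.

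We factor each helicity amplitude as

$$\mathcal A=\mathcal K\,F(s,t,u). \tag{3}$$

The spinor factor $\mathcal K$, listed in Sec. 3, has mass dimension $2-2n$ with $n=0$ or $1$. The dimension-six amplitude is $\mathcal KF_n$, where $F_n$ is the Taylor term of $F$ of degree $n$.

Let $s_*=\max_k|s_k|$ and $d=\min_k{\rm dist}(s_k,[0,\infty))$. We make three assumptions.

**(A) Analyticity.** $F$ is holomorphic whenever no $s_k$ lies in $[M^2,\infty)$, for some $M>0$ [19].

**(S) Softness.** For some $\epsilon>0$ and some $N$,

$$|F|\le C\,(M^2+s_*)^{n-\epsilon}\,(s_*/d)^N . \tag{4}$$

**(C) Convergence.** In each channel, with $\mu=s_k$ and $z=\cos\theta$, the integral $\int d\mu\,\mu^{-2}{\rm Abs}\,\mathcal A(\mu,z)$ converges in mean square on $-1<z<1$. Here Abs is the discontinuity divided by $2i$.

Assumption (S) says that at fixed angle the amplitude grows more slowly than the contact term it completes. Since $N$ is arbitrary, any polynomial Regge growth is allowed. Assumption (C) follows from unitarity and the Froissart bound, because $|{\rm Abs}\,a_j|^2\le {\rm Im}\,a_j^{\rm elastic}$ bounds the mean square of ${\rm Abs}\,\mathcal A$ by $C\mu\,\sigma_{\rm tot}$.

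We use the Jacob–Wick expansion [20] and define moments by

$$\mathcal A=16\pi\sum_j(2j+1)\,a_j^k(\mu)\,d^j(z_k),\qquad \rho^k_j=\int\frac{d\mu}{\mu^2}\,{\rm Abs}\,a^k_j(\mu). \tag{5}$$

Helicity labels are suppressed, and $z_s=(t-u)/s$, $z_t=(s-u)/t$, $z_u=(t-s)/u$.

The functions $p_j^k=\mu^{1-n}d^j/\mathcal K$ are polynomials in $z_k$. They are orthogonal, with squared norm $2/(2j+1)$, for the weight $W_k=|\mathcal K|^2/\mu^{2-2n}$. In every case below, $W_k=(\frac{1-z}2)^a(\frac{1+z}2)^b$ with $0\le a,b\le2$.

### 2.2 A three-channel identity

Fix $\mathbf e=(e_0,e_1,e_2)$ with $\sum e_k=0$. As a function of $\lambda$, $F(\lambda\mathbf e)$ has three cuts, $\lambda e_k\in[M^2,\infty)$. Suppose the $k$th cut points in a different direction from the other two. Let $\Gamma_k$ come in from infinity on its clockwise side, pass between the origin and the branch point, and return on the other side. Define

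$$R_k(\mathbf e)=\frac1{2\pi i}\int_{\Gamma_k}\frac{d\lambda}{\lambda^{n+1}}\,F(\lambda\mathbf e). \tag{6}$$

By (A) and (S), this converges and does not depend on the opening angle of $\Gamma_k$. It is holomorphic in $\mathbf e$ and homogeneous of degree $n$.

If the $e_k$ are the sides of a nondegenerate triangle, the three cuts are distinct. We may then let adjacent contours share their straight parts, which cancel. A small circle remains, and so

$$R_0+R_1+R_2=F_n . \tag{7}$$

With $\omega=e^{2\pi i/3}$, we parameterize the triangles by

$$e_k(v)=\omega^{-k}+\omega^kv,\qquad |v|<1,\qquad e_0e_1e_2=1+v^3 . \tag{8}$$

The unit circle corresponds to real angles. The physical angles of channel $k$ fill the arc $I_k$ given by $|\arg(\omega^{-k}v)|<\pi/3$. Let $S_k$ be the sector of the disc spanned by $I_k$. The arcs meet at the three points $v^3=-1$, which we call corners. These are the forward and backward limits.

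Each $R_k$ is holomorphic in the disc and across $I_k$. The sides of the triangle and the angles between the cuts are at least of order $1-|v|$. In $S_k$, the side $e_k$ is the longest, so its cut is at least $\pi/2$ away from the others. Equation (4) therefore gives

$$|R_k|\le C(1-|v|)^{-2N}\ \ \text{in the disc},\qquad |R_k|\le C|1+v^3|^{-N}\ \ \text{in }S_k . \tag{9}$$

On $I_k$, we scale to $e_k=1$, insert $e^{-\lambda/\lambda_0}$, collapse $\Gamma_k$ onto the cut, and send $\lambda_0\to\infty$. By (C),

$$R_k=16\,e_k^n\sum_j(2j+1)\,\rho_j^k\,p_j^k(z_k)\qquad\text{on }I_k, \tag{10}$$

with convergence in mean square for the weight $W_k$.

Let $c$ be the value of $F_n$ at the equilateral point $v=0$, where every $z_k=\pm i\sqrt3$. For $n=0$, this is the full coefficient. For $n=1$, exchanging two channel labels gives the value at the conjugate point, and the two values determine $F_1$.

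If the moments fall at an exponential rate faster than $(2+\sqrt3)^{-j}$, the series (10) converges at $v=0$. Equation (7) then gives

$$c=16\sum_{k,j}(2j+1)\,\rho^k_j\,\big[e_k^n\,p_j^k(z_k)\big]_{v=0}. \tag{11}$$

For loops this series generally diverges, and it must be resummed.

### 2.3 Returning to physical angles

Call a partial wave *low* if $\deg p_j^k\le n$, and *higher* otherwise. Let $c_{\rm low}$ be the part of Eq. (11) that comes from low waves. These waves are polynomials in $v$ of degree at most $n$. Subtracting them from $R_k$ defines $\tilde R_k$, and

$$\tilde c(v)\equiv\sum_k\tilde R_k(v)$$

is at most linear in $v$, with $\tilde c(0)=c-c_{\rm low}$.

For an integer $q\ge1$, define

$$h^2=\sum_{\rm higher}(2j+1)|\rho^k_j|^2,\qquad B=\sum_k\sup_{r<1}\oint_{|v|=r}\big|(1+v^3)^q\tilde R_k\big|\,|dv| . \tag{12}$$

By (C), $h$ is finite. The quantity $B$ measures the same waves at all real angles, including unphysical ones.

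We need kernels that sum to zero, each of which is small on its own arc. For $L\geq 1$, set

$$X(v)=\Big(\frac{6L}{\pi}\arctan v^{3/2}\Big)^{2/3},\qquad D_k(v)=(1+v^3)^q\,\omega^{-k}{\rm Ai}\big(\omega^{-k}X(v)\big). \tag{13}$$

The function $X$ is $v$ times a nonvanishing holomorphic function of $v^3$, and we take $X'(0)>0$. The Airy connection formula [21] gives $D_0+D_1+D_2=0$. Also, $\omega^kD_k(\omega^kv)=D_0(v)$.

In $S_k$, let $\phi={\rm Re}\,\frac23X(\omega^{-k}v)^{3/2}$. The arctangent maps the right half-disc onto the strip $0<{\rm Re}<\pi/4$. Hence $0\le\phi\le L$, with $\phi=L$ on $I_k$. The standard Airy asymptotics [21] give, throughout $S_k$,

$$|D_k|\le \frac{C\,|1+v^3|^q\,e^{-\phi}}{(1+|X|)^{1/4}},\qquad |D_{k\pm1}|\le \frac{C\,|1+v^3|^q\,e^{\phi}}{(1+|X|)^{1/4}}, \tag{14}$$

with $C$ independent of $L$ and $q$. On the circle, $|X|\ge(3L/2)^{2/3}$.

Let $v_k=\omega^ke^{-i\pi/3}$ be the corner where $I_k$ begins. Define

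$$\mathcal N=3\int_0^{v_0}D_0\,dv=\Big(\frac{\pi}{6L}\Big)^{2/3}\big(1+o(1)\big). \tag{15}$$

To obtain the estimate, run the path along $[0,1]$ and then along $I_0$. The second part is $O(e^{-L})$, and the first follows from $\int_0^\infty{\rm Ai}=1/3$.

Now consider $\Phi_k=\tilde R_kD_{k+1}-\tilde R_{k+1}D_k$. Since the $D_k$ sum to zero,

$$\Phi_{k-1}-\Phi_k=\tilde c(v)\,D_k .$$

Let $\gamma_k$ be the level curve $\phi=L/2$ in $S_k$. It joins $v_k$ to $v_{k+1}$, does not depend on $L$, and meets the circle at nonzero angles. For $q\ge2N$, Eq. (9) shows that $\Phi_k$ is bounded between $\gamma_k$ and the two radii. Cauchy's theorem gives

$$\sum_k\int_{\gamma_k}\Phi_k\,dv=\sum_k\int_0^{v_k}\tilde c(v)\,D_k\,dv=\mathcal N\,\tilde c(0).$$

In the last step, the linear part of $\tilde c$ cancels among the three radii. The second bound in Eq. (9) lets us move the term $\tilde R_kD_{k+1}$ from $\gamma_k$ to $I_k$. Thus

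$$\mathcal N\,(c-c_{\rm low})=\sum_k\int_{I_k}\tilde R_kD_{k+1}\,dv-\sum_k\int_{\gamma_k}\tilde R_{k+1}D_k\,dv . \tag{16}$$

The last term is $O(e^{-L/2})$. The first involves only physical angles. On $I_k$ we have $|1+v^3|\le C\sqrt{W_k}$, so we may insert Eq. (10). The resulting sum converges absolutely by the Cauchy–Schwarz and Bessel inequalities. We have proved our first result.

> **Sum rule.** Under (A), (S) and (C), for any integer $q\ge\max(1,2N)$,
> $$c=c_{\rm low}+\sum_{\rm higher}w_j^k(L)\,\rho^k_j+O\big(L^{2/3}e^{-L/2}\big), \tag{17}$$
> $$w_j^k(L)=\frac{16(2j+1)}{\mathcal N}\int_{I_k}e_k^n\,p^k_j(z_k)\,D_{k+1}\,dv . \tag{18}$$

The weights depend only on the helicities, $q$ and $L$. In particular, $h=0$ implies $c=c_{\rm low}$.

Suppose next that $B<\infty$ for some $q\ge1$. Then $(1+v^3)^q\tilde R_k$ lies in the Hardy space $H^1$, where Cauchy's theorem holds up to the boundary [22]. Equation (16) is then valid with $\gamma_k=I_k$. For $L$ above some fixed $L_0$, Eqs. (14) and (15) give

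$$|c-c_{\rm low}|\le C\sqrt L\,\big(e^Lh+e^{-L}B\big).$$

If $B/h\ge e^{2L_0}$, we choose $e^{2L}=B/h$. Otherwise we use the mean value property, $|c-c_{\rm low}|\le B/2\pi\le e^{L_0}\sqrt{hB}$. This proves our second result.

> **Spin bound.** Under the same assumptions, with $C$ depending only on $q$,
> $$|c-c_{\rm low}|\le C\sqrt{hB\,\log(e+B/h)} . \tag{19}$$

A real coefficient therefore has the sign of its low-spin part whenever $|c_{\rm low}|$ exceeds the right-hand side.

Continuing each channel separately would give only $h^{1/3}B^{2/3}$, since each arc has harmonic measure $1/3$ at the origin. The improvement comes from using Eq. (7) throughout the disc.

## 3 Basis of SMEFT Amplitudes

Nonredundant operators correspond to independent on-shell contact amplitudes [23]. The table lists the amplitudes we need, up to complex conjugation. Here $X$ denotes a gauge field strength, and the two gauge bosons in the last two rows have equal incoming helicity.

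| Operators | Legs 1, 2, 3, 4 | $\mathcal K$ | $n$ | Low spins in $s$; $t$; $u$ |
|---|---|---|---|---|
| $\psi^2\bar\psi^2$ | $\bar\psi\,\psi\,\bar\psi\,\psi$ | $[13]\langle24\rangle$ | 0 | 1; 1; 0 |
| $\psi^4$ | $\psi\,\psi\,\psi\,\psi$ | $[12][34]/s$ | 1 | 0,1; 0,1; 0,1 |
| $H^4D^2$ | four scalars | $1$ | 1 | 0,1; 0,1; 0,1 |
| $\psi\bar\psi H^2D$ | $\psi\,H\,H\,\bar\psi$ | $\langle12\rangle[24]$ | 0 | ½; 1; ½ |
| $\psi^2XH$ | $X\,\psi\,\psi\,H$ | $[12][13]$ | 0 | ½; 1; ½ |
| $X^2H^2$, $W^3$ | $X\,X\,H\,H$ | $[12]^2/s$ | 1 | 0,1; 1; 1 |
| $G^3$ | $G\,G\,q\,\bar q$ | $[12]^2\langle31\rangle[14]/s$ | 0 | 1; none; none |

The $X^3$ operators enter through an exchanged SM gauge boson, whose pole is kept in $\mathcal K$. In the sixth row, $X^2H^2$ contributes to $F_1$ in proportion to $s$, and $W^3$ in proportion to $t-u$.

Only $H^6$ and $\psi^2H^3$ are missing, because they have no four-point amplitude. With three generations they account for $1+54$ operators, leaving 2990.

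## 4 SMEFT Spinning Sum Rules

### 4.1 Four fermions

We follow the conventions of Ref. [10]. For elastic scattering of flavor superpositions $\alpha$ and $\beta$, we have $\mathcal K\to u$ and $F(0)=8c^e$, where $c^e=\alpha_m\beta_n\bar\beta_p\bar\alpha_q\,c^e_{mnpq}$. The polynomials are

$$p^s_j=p_j^t=-P^{(0,2)}_{j-1},\qquad p^u_j=P_j .$$

Equation (17) becomes Eq. (2), with the weights (18) divided by 8. When the direct series (11) converges, averaging over the two equilateral points gives

$$c^e=2\big(\rho^u_0-25\rho^u_2+459\rho^u_4-\cdots\big)-2\sum_{k=s,t}\Big(3\rho_1^k-5\rho^k_2-\tfrac{161}2\rho^k_3+\cdots\Big). \tag{20}$$

The moment $\rho_1^t$ belongs to the annihilation $\alpha\bar\alpha\to\beta\bar\beta$. For $\alpha=\beta$ it equals $\rho_1^s\ge0$, so

$$c^e_{\rm low}=2\rho_0^u-12\rho^s_1 .$$

As a check, a $Z'$ with coupling $g_V$ and mass $m$ has

$$F=-2g_V^2\Big(\frac1{m^2-s}+\frac1{m^2-t}\Big),\qquad \rho_1^s=\rho_1^t=\frac{g_V^2}{24m^2}.$$

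We obtain the correct value $c^e=-g_V^2/2m^2$ [8], whereas Eq. (1) gives half of it.

Whenever the sum rules of Ref. [10] converge, subtracting them from Eq. (2) expresses their boundary terms through partial waves. For $h=0$ this gives $C_\infty^{(s)}=-48\rho_1^t$. Equation (1) is the special case $h=\rho_1^t=0$.

### 4.2 Four Higgs fields

For two distinct real components of $H$, the dimension-six amplitude is $g_H\,t$. Depending on the pair, $g_H=2c^{H1}+c^{H2}$ or $2c^{H1}-\frac12c^{H2}$ [10]. Crossing gives $\rho_j^u=\rho_j^s$, and only even spins occur in the $t$ channel. The low waves give

$$g_{H,{\rm low}}=16\big(9\rho^s_1-\rho_0^s+\rho^t_0\big). \tag{21}$$

Reference [10] noted that a singlet scalar violates its sign rule. With the coupling $\mu_SSH^\dagger H$, we have $\mathcal A=\mu_S^2/(m^2-t)$. The last term of Eq. (21) then supplies the whole coefficient, $g_H=\mu_S^2/m^4$.

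### 4.3 Operators without an elastic amplitude

Nothing in Sec. 2 requires elasticity. Equations (17) and (19) therefore apply to dipoles, $X^2H^2$, $X^3$, and baryon-number violation. For example, with the phases of the partial waves suitably chosen, the sixth row of the table gives

$$F_{1,{\rm low}}=16\big(\rho^s_0+3\rho_1^t+3\rho_1^u\big)\,s+48\rho^s_1\,(t-u). \tag{22}$$

Inelastic moments have no definite sign. Unitarity bounds them by elastic ones:

$$|\rho_j(i\to f)|^2\le\rho_j(i\to i)\,\rho_j(f\to f).$$

## 5 UV Completions and Optimality

### 5.1 Tree-level and one-loop completions

Consider a renormalizable theory in 't Hooft–Feynman gauge, with external scalars or fermions. Take any tree or one-loop diagram whose internal masses are at least $M$. We show that it obeys (A), (S) and (C).

Its spinor chains reduce to $\mathcal K$ times polynomials in $s$ and $t$. Hence $F$ is a sum of terms of mass dimension $2n-2$. Each term is a product of a constant of nonnegative dimension, a monomial in the $s_k$, propagators, and at most one integral

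$$\int dx\,\delta\Big(1-\sum x_i\Big)\,Q(x)\,\Delta^{-\nu},\qquad \Delta=\sum x_im_i^2-x_1x_3s-x_2x_4t, \tag{23}$$

up to a permutation of channels. Here $Q$ is a polynomial and $\nu=0,1,2$, with $\Delta^0$ standing for $\log\Delta$.

Bubbles and triangles depend on one invariant, so only boxes need an argument for (A). Substitute

$$(x_1,x_3,x_2,x_4)=\frac{\big(y,\ 1-y,\ wy',\ w(1-y')\big)}{1+w}.$$

Then $(1+w)^2\Delta=a+(A+A')w+bw^2$, where

$$A=ym_1^2+(1-y)m_3^2,\qquad a=A-y(1-y)s,$$

and $A'$, $b$ are defined likewise from $m_2,m_4,y',t$. Off the cuts, neither $a$ nor $b$ lies in $(-\infty,0]$.

Starting from $s,t<0$, rescale $w=\varrho\sqrt a/\sqrt b$ with $\varrho>0$. This gives

$$(1+w)^2\Delta=a\Big[1+\varrho^2+\frac{(A+A')\varrho}{\sqrt a\sqrt b}\Big]. \tag{24}$$

Throughout the cut planes, both $w$ and $\sqrt a\sqrt b$ have argument in $(-\pi,\pi)$. Neither $1+w$ nor the bracket can vanish, which proves (A).

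For (S), note that $\pi-|\arg a|$ and $\pi-|\arg b|$ are at least of order $d/s_*$. The rescaled integrand is therefore bounded by a power of $s_*/d$ times its size at the point $(-|s|,-|t|)$. There $\Delta\ge M^2+d(x_1x_3+x_2x_4)$, and the integral is at most $Cd^{-\nu}\log^2(2+s_*/M^2)$. Bubbles and triangles obey the same bound, and each propagator is at most $1/d$. Dimensional analysis gives

$$|F|\le C\,s_*^{n-1}\log^2(2+s_*/M^2)\,(s_*/d)^N\qquad\text{for } s_*\ge M^2/2 .$$

Since $F$ is bounded for smaller $s_*$, this proves (S).

For (C), poles affect only $j\le1$. At large $\mu$, a two-particle cut is a convolution on the sphere of two tree diagrams. Each is bounded by $C\mu/(M^2+\mu\sin^2\theta)$, which has $L^1$ norm $O(\log\mu)$ and $L^2$ norm $O(\sqrt\mu)$. By Young's inequality, ${\rm Abs}\,\mathcal A$ has $L^2$ norm $O(\sqrt\mu\log\mu)$, which proves (C).

Heavy vectors are included in this argument, in any channel and inside loops.

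### 5.2 A box diagram

Take $F$ proportional to the integral (23), with $Q=1$, $\nu=1$ and equal masses. The equal-mass Yukawa model of Ref. [8] has this form, up to a multiple of $(s\partial_s+t\partial_t)F$. That extra term affects neither $F(0)$ nor the $R_k$.

With $y=-t/s$, the ratio $R_s/F(0)$ is the fraction of the Feynman simplex on which $x_1x_3>y\,x_2x_4$. Therefore

$$\frac{R_s(y)}{F(0)}=\int_0^\infty\frac{\xi\,d\xi}{(1+\xi)^2(\xi+y)}=\frac{1-y+y\log y}{(1-y)^2}. \tag{25}$$

The other channels give $R_t(y)=R_s(1/y)$ and $R_u=0$. The three functions add to $F(0)$, as Eq. (7) requires.

Projecting with the Jacobi differential equation gives

$$\rho_j^s=\rho_j^t=-\frac{F(0)}{16\,j^2(j+1)^2}.$$

The spinning sum $\sum(2j+1)[j(j+1)-1]\rho_j^s$ of Ref. [10] thus diverges. In contrast, $h$ and $B$ are finite, and Eq. (17) applies. The vectors contribute $\frac32F(0)$ and the higher waves contribute $-\frac12F(0)$.

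### 5.3 The bound cannot be improved

One might hope that positivity would allow a bound linear in the higher waves, or one with no reference to $B$. We show that it does not.

Consider four identical right-handed fermions, so that $F$ is real-analytic and symmetric under $s\leftrightarrow t$. Call $F$ *positive* if ${\rm Im}\,a_j^k(\mu)\ge0$ for all $j$, $k$ and $\mu$. This is the form that unitarity takes at leading order in a weak coupling.

> **Optimality.** Fix a small $\eta>0$ and let $\delta=e^{-(1-3\eta)L}$. For either sign and all large $L$, there is a positive $F$ obeying (A), (S) and (C) with
> $$F(0)=\pm1+O(\delta),\qquad 0\le\rho_j^k\le C\delta\,\kappa^{-j},\qquad B\le Ce^{(1+\eta)L}. \tag{26}$$
> Here $\kappa>1$ and $C$ are independent of $L$. At high energy, $\mathcal A$ is bounded at fixed angle and grows at most linearly in each Regge limit.

We construct $F$ in three steps.

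*Step 1: an amplitude with small moments.* Use the kernels (13) with $q=\lceil\eta L\rceil$, and define

$$U_k(v)=\frac1{\mathcal N_0}\int_v^{\omega^k}D_k\,dv',\qquad \mathcal N_0=3\int_0^1D_0\,dv\ge \frac{L^{-2/3}}{C}.$$

The sum $\sum_kU_k$ has zero derivative, and each $U_k(0)=1/3$. Hence $\sum_kU_k=1$.

Let $\varepsilon=e^{-(1-\eta)L}$. By Eq. (14), $|U_k|\le C\varepsilon$ on $I_k$, and $|U_k|\le Ce^{(1+\eta)L}$ everywhere. Where $|1+v^3|\le e^{-2/\eta}$, every $D_l$ is $O(e^{-L})$. In these fixed neighborhoods of the corners, two of the $U_l$ are therefore $O(\varepsilon)$ and the third is $1+O(\varepsilon)$.

Extend $U_k$ outside the disc as $\overline{U_k(1/\bar v)}$. Its jump across the circle is $2i\,{\rm Im}\,U_k$. This jump is $O(\varepsilon)$ on $I_k$ and near all three corners. Let $I_k'$ be $I_k$ with the corner neighborhoods removed, and set

$$A_k(v)=\frac1\pi\int_{I'_k}\frac{{\rm Im}\,U_{k+1}(v')}{v'-v}\,dv',\qquad R_k=\tfrac13+A_{k-1}-A_{k+1}. \tag{27}$$

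Since $\sum_k{\rm Im}\,U_k=0$, the difference $R_k-U_k$ has a jump of order $\varepsilon$ on the whole circle. It also vanishes at infinity. The Cauchy transform is bounded on $L^2$, so $R_k-U_k$ is $O(\varepsilon)$ in $L^2$ on both sides of the circle.

These $R_k$ belong to an amplitude. Let

$$G_r(a,b)=\frac1{(1-a)(1-b/r)} .$$

The function $G_r(s_{k+1},s_{k+2})$ has

$$R_{k+1}=\frac{re_{k+1}}{re_{k+1}-e_{k+2}},\qquad R_{k+2}=1-R_{k+1},\qquad R_k=0 .$$

As a function of $v$, this $R_{k+1}$ is a constant plus a simple pole. The pole sweeps out $I_k$ as $r$ runs over $(0,\infty)$. Superposing over a fixed compact range of $r$ reproduces $A_k$, and single poles $1/(1-s_k)$ adjust the constants. We call the result $f$. It has $f(0)=\sum R_k=1$.

Average $f$ with its Schwarz reflection, and symmetrize under $s\leftrightarrow t$. This preserves $f(0)$ and all the estimates.

The bound on $I_k$ gives $|\rho_j^k[f]|\le C\varepsilon$. Each $R_k$ is also analytic, and $O(e^{(1+\eta)L})$, in a fixed ellipse around the physical interval. Hence $|\rho^k_j[f]|\le Ce^{(1+\eta)L}\kappa_0^{-j}$ for some fixed $\kappa_0>1$. The geometric mean of these two bounds, with weights $1-\eta$ and $\eta$, is

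$$|\rho^k_j[f]|\le C\delta\,\kappa_0^{-\eta j}. \tag{28}$$

*Step 2: a positive amplitude.* For $y>1$, Rodrigues' formula makes the coefficient of $P_l^{(a,b)}$ in $1/(y-z)$ a positive multiple of

$$\int_{-1}^1\frac{(1-z)^{l+a}(1+z)^{l+b}}{(y-z)^{l+1}}\,dz .$$

These coefficients are positive. They decay at the exponential rate $\kappa(y)^{-l}$, where $\kappa(y)=y+\sqrt{y^2-1}$. For small $r$, consider

$$g_r=G_r(u,t)-G_r(s,t)-C_0\,G_r(s/r,t/r)+(s\leftrightarrow t). \tag{29}$$

Recall the signs of $p_j^k$ from Sec. 4.1. Every residue of $g_r$ has nonnegative partial waves, except those of the first term and its image at $t=r$ and $s=r$. Their waves decay at the rate $\kappa(1+2/r)$. The third term contributes at the same poles with the slower rate $\kappa(1+2r)$. So $g_r$ is positive for large $C_0$.

Average $g_r$ over $r_0\le r\le2r_0$, with $\kappa(1+4r_0)<\kappa_0^\eta$, and call the result $g$. Its $R_k$ have only logarithmic singularities, so its $B$ is finite. Its moments decay exponentially. Its poles at unit mass contribute at least $\kappa_0^{-\eta j}/C$ to every wave allowed by Fermi statistics.

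*Step 3: positivity at each energy.* The poles of $f$ satisfy $|\log m^2|\le K$ for some fixed $K$. Let $\mathcal E=[-K,K]\cup[T-K,T+K]$ and define

$$F(\mathbf s)=\frac1T\int_0^Td\tau\,\big[\pm f+C_1\delta\,g\big](e^{-\tau}\mathbf s)+\frac{C_L}T\int_{\mathcal E}d\tau\,g(e^{-\tau}\mathbf s). \tag{30}$$

Rescaling changes neither $F(0)$ nor the $R_k$.

For $K\le\log\mu\le T-K$, every pole of $f$ contributes. The contribution of $f$ to ${\rm Im}\,a_j^k(\mu)$ is then exactly $\pm\mu\,\rho_j^k[f]/T$. By Eq. (28), the term $C_1\delta\,g$ dominates it for a large $C_1$ independent of $L$.

For $\log\mu\in\mathcal E$, the contribution of $f$ is at most an $L$-dependent constant times $\mu\,\kappa_0^{-j}/T$. The last term of Eq. (30) dominates this for large $C_L$. At all other energies $f$ contributes nothing. Thus $F$ is positive.

Finally, take $T$ so large that $C_L/T\le\delta$. This gives Eq. (26). Since $F$ is a superposition of single poles and products of two poles over a bounded range of masses, (A), (S), (C) and the stated growth follow. This completes the construction.

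Three consequences follow.

1. For any $\theta>1/2$ and small enough $\eta$, we have $h^\theta B^{1-\theta}\to0$ while $|c-c_{\rm low}|\to1$. The exponent in Eq. (19) is therefore optimal.
2. Every polynomially weighted sum of the moments tends to zero. No sum rule with polynomially bounded spin weights, such as those of Refs. [9–11], can hold for all these amplitudes without a boundary term. Nor can the limit in Eq. (17) be replaced by fixed weights of that kind.
3. Take the upper sign and add a $Z'$ exchange that contributes $-1/2$ to $F(0)$. Vectors then dominate all other waves by an arbitrarily large factor, yet $c^e>0$. Some control on $B$, or an input of similar strength, is needed to infer a sign from spin.

## 6 Oblique Parameters and Universal Theories

In universal theories, the oblique parameters are linear in the coefficients treated above [24]. Each therefore inherits a sum rule (17) and a bound (19).

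For example, $Y=-\frac12v_{\rm EW}^2\cot^2\theta_W\,c^e$ for a single electron flavor. Hence

$$Y_{\rm low}=v_{\rm EW}^2\cot^2\theta_W\,\big(6\rho_1^s-\rho_0^u\big). \tag{31}$$

The vector weight is twice that of Ref. [10], because a vector coupled to the hypercharge current is also exchanged in the $t$ channel.

The parameter $\hat S$ involves $c_{HWB}$, together with $\psi\bar\psi H^2D$ and four-fermion coefficients. Reference [10] had to set $c_{HWB}=0$. Here it is determined by the amplitude for $WB\to HH^\dagger$ and its crossed processes, with low-spin part given by Eq. (22). So $\hat S$ has a complete sum rule, although not one of definite sign.

## 7 Conclusions

Under (A), (S) and (C), the poles at infinity of dimension-six sum rules are not independent data. Equation (17) determines the Wilson coefficients from physical partial waves once all three channels are included. Equation (19) says when the lowest spins fix the sign, and its exponent is optimal.

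The results have limits. Assumption (A) is stronger than fixed-$t$ analyticity, and we make no claim that it holds beyond one loop. For external gauge bosons, we have not written out the one-loop check, so (A) and (S) remain assumptions there. Amplitudes that grow exponentially at unphysical angles, as string amplitudes do, violate (S). The examples of Sec. 5.3 satisfy positivity but are not derived from a Lagrangian, and we have not shown that the logarithm in Eq. (19) is needed.

Finally, $B$ is not directly measurable. Bounding it within classes of UV theories would turn Eq. (19) into a numerical test of the spin behind a measured coefficient.
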